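\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,palatino,mdframed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximating the Permanent of a Biased Random Matrix:\\ A Short Proof via Monic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
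\maketitle

\begin{abstract}
Eldar and Mehraban proved that the permanent of a random matrix with independent entries of unit variance and mean $\mu=1/\poly\log\log(n)$ can typically be approximated, to inverse polynomial relative error, in quasi-polynomial time. How much of their complex analysis does this theorem need?

We give a proof of about one page that uses only a second moment, the AM--GM inequality and Markov's inequality. The algorithm is the truncation of Ji, Jin and Lu: expand the permanent in powers of $\mu$ and keep the top $d+1$ terms. After normalization, the discarded terms have size $1/\sqrt{d!}\le(e/d)^{d/2}$. The retained terms form a \emph{monic} polynomial of degree $d$ in $\mu$, and any such polynomial exceeds $(9/d)^{d/2}$ in modulus at most points of an interval much longer than $1/\sqrt d$. Comparing the two bounds proves the theorem.

The entries need not be identically distributed or have more than two moments, and the mean may be any inverse power of $\log n$ in order of magnitude.
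\end{abstract}

\section{Introduction}

\subsection{Complexity of the permanent on average}

For an $n\times n$ matrix $X$, let
\[
\Per(X)=\sum_{\sigma\in S_n}\prod_{i=1}^n X_{i,\sigma(i)}.
\]
Computing this number exactly is $\#P$-hard \cite{Val79}. It can be approximated efficiently when the entries are non-negative \cite{JSV04}, but with entries of both signs approximation is hard as well. Aaronson and Arkhipov \cite{AA13} conjectured that approximation stays hard for a typical complex Gaussian matrix of mean zero, and they based the case for BosonSampling on this conjecture.

Eldar and Mehraban \cite{EM18} showed that a vanishing bias removes the hardness. Their algorithm runs in quasi-polynomial time and handles arbitrary independent entries of variance $1$, at a suitable mean $\mu\in[\eps,\eps+2\eps^2]$, whenever $\eps\ge[\ln\ln\ln(n)/\ln\ln(n)]^{1/7}$. We give a new proof of their theorem.

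\subsection{The polynomial perspective}

Write the input as $A+\mu J$, where $A$ has mean zero and $J$ is the all-ones matrix. The known proofs all study the polynomial $g(z)=\Per(J+zA)/n!$ at $z=1/\mu$.

Eldar and Mehraban follow Barvinok \cite{Bar16} and approximate $\ln g$. They count the roots of $g$ with Jensen's formula and find, by averaging, a curve that avoids the roots. They then continue $\ln g$ along this curve, tracking the errors in many derivatives through a chain of disks.

Ji, Jin and Lu \cite{JJL21} found a simpler algorithm, which truncates $g$ itself. The additive error of truncation is easy to bound, and most of their work goes into showing that $|g(1/\mu)|$ is not too small. For this they compare the coefficients of $g$ with symmetric polynomials in the column sums of $A$, and estimate those through Newton's identities and Hermite polynomials. Their result holds at every $|\mu|\ge(\ln n)^{-c}$ with $c<1/8$, for identically distributed entries with a finite third moment.

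More recently, Koehler and Leung \cite{KL26} combined Jensen's formula with a reweighted second moment to obtain much larger root-free regions for Gaussian and i.i.d.\ subexponential entries. In the complex Gaussian case this gives a polynomial time algorithm for $|\mu|\ge n^{-1/3+\beta}$, for any fixed $\beta>0$. Both later works assume more about the entries than \cite{EM18} does.

\subsection{Main results}\label{sec:results}

\begin{theorem*}[Informal version of Theorem \ref{thm:main}]
Let $\eps\ge1/\poly\log(n)$, and let $A$ have independent entries of mean $0$ and variance $1$. For most $\mu\in[\eps,\eps+2\eps^2]$, a deterministic quasi-polynomial time algorithm approximates $\Per(A+\mu J)$ to inverse polynomial relative error, with probability $1-o(1)$ over $A$. For complex Gaussian $A$ this holds at every $\mu$ with $|\mu|\ge\eps$.
\end{theorem*}

The order of quantifiers needs a comment. The statement in \cite{EM18} names $\mu$ before the distribution. The proof there chooses $\mu$ after the distribution, because $1/\mu$ is the endpoint of a curve selected for that distribution. Part 1 of Theorem \ref{thm:main} is the theorem in the order in which it was proved. Part 2 gives the printed order for any countable class of ensembles, and Appendix \ref{app:every} gives it for all ensembles with a bounded moment of some order $p>2$. Some restriction is necessary: Appendix \ref{app:hard} shows that no choice of $\mu$ serves all ensembles at once, unless the permanent has circuits of quasi-polynomial size. The proof of Theorem \ref{thm:main} uses neither appendix.

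\subsection{Small values of monic polynomials}

We keep the algorithm of \cite{JJL21}, but use $\mu$ rather than $1/\mu$ as the variable:
\[
\frac{\Per(A+\mu J)}{n!\,\mu^{n-d}}
=\underbrace{\mu^d+a_1\mu^{d-1}+\dots+a_d}_{\text{retained}}
\;+\;\underbrace{a_{d+1}\mu^{-1}+a_{d+2}\mu^{-2}+\cdots}_{\text{discarded}}.
\]
The discarded part is typically at most about $1/\sqrt{d!}$. The retained part is a product of $d$ factors $\mu-w_j$. Wherever the roots $w_j$ lie, for most $\mu$ the geometric mean of the distances $|\mu-w_j|$ is at least $3/\sqrt d$. This bound is crude, but it beats $1/\sqrt{d!}$ by a factor exponential in $d$. So the lower bound, which is the hard step in \cite{JJL21}, needs no information about $A$.

The ingredients are known. The second moment computation goes back to Rempa{\l}a and Weso{\l}owski \cite{RW99} and appears in \cite{EM18,JJL21}. Averaging over the mean in order to avoid roots is an idea of \cite{EM18}. The estimate for monic polynomials is a weak form of classical results of Cartan and P\'olya \cite{Car28,Pol28}. Our contribution is to apply that estimate to the truncated polynomial. We prove each ingredient below.

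\subsection{Discussion and future work}

The same proof gives subexponential time at means $n^{-c}$ for every $c<1/2$ (Remark \ref{rem:subexp}). It gives nothing at $n^{-1/2}$, which is the scale of most roots in the Gaussian case \cite{KL26}. It also does not recover the polynomial running time of \cite{KL26}.

For a general ensemble our argument does not identify the good means. The ensembles of Appendix \ref{app:hard} vary with $n$. We leave open whether every mean is good when the centered entries are drawn from one fixed law that has only a finite variance.

\section{Preliminaries}

\subsection{Notation}

A \emph{matching} $M$ is a set of positions in an $n\times n$ matrix, no two in the same row or column. We write $A_M=\prod_{(i,j)\in M}A_{ij}$, with $A_\emptyset=1$. Running times count arithmetic operations, and the mean $\mu$ is given to the algorithm.

\begin{definition}[Ensemble]
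An ensemble $\D$ specifies, for each $n$, the law of an $n\times n$ complex matrix $A$ with independent entries satisfying $\E A_{ij}=0$ and $\E|A_{ij}|^2=1$. The law of an entry may depend on $i$, $j$ and $n$. The corresponding random matrix of mean $\mu$ is $A+\mu J$.
\end{definition}

\section{The permanent as a random monic polynomial}

Expand each product in $\Per(A+\mu J)$. A matching of size $k$ lies in $(n-k)!$ permutations, so
\begin{equation}\label{eq:expand}
\Per(A+\mu J)=\sum_M(n-|M|)!\,\mu^{n-|M|}A_M=n!\sum_{k=0}^n a_k\mu^{n-k},
\qquad a_k:=\frac{(n-k)!}{n!}\sum_{|M|=k}A_M.
\end{equation}
Note that $a_0=1$. We set $a_k=0$ for $k>n$.

\begin{lemma}[Second moments]\label{lem:moment}
For $A\sim\D$ the coefficients $a_k$ are orthogonal, and $\E|a_k|^2=1/k!$ for $k\le n$.
\end{lemma}

\begin{proof}
If $M\ne M'$, some entry occurs exactly once in $A_M\overline{A_{M'}}$, so this product has mean zero. Also $\E|A_M|^2=1$. There are $\binom nk^2k!$ matchings of size $k$, hence
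$\E|a_k|^2=\big(\frac{(n-k)!}{n!}\big)^2\binom nk^2k!=\frac1{k!}$.
\end{proof}

\subsection{Root-avoiding means}

Call a complex random variable $\mu$ \emph{$\ell$-spread} if $\Pr(|\mu-w|\le s)\le2s/\ell$ for all $w\in\C$ and $s>0$. A uniform point of an interval of length $\ell$ is $\ell$-spread. So is a uniform point of a circle of diameter $\ell$, because a disk of radius $s<\ell/2$ meets the circle in an arc of length at most $\pi s$.

\begin{lemma}[Monic polynomials are rarely small]\label{lem:monic}
Let $h$ be a monic complex polynomial of degree $d\ge1$, and let $\mu$ be $\ell$-spread. For every $\eta>0$,
\[
\Pr\big(|h(\mu)|<\eta^d\big)\le\sqrt{8\eta/\ell}.
\]
\end{lemma}

\begin{proof}
For every $w\in\C$,
\[
\E|\mu-w|^{-1/2}=\int_0^\infty\Pr\big(|\mu-w|<u^{-2}\big)\,du
\le\int_0^\infty\min\Big(1,\frac2{\ell u^2}\Big)du=\sqrt{8/\ell}.
\]
Let $w_1,\dots,w_d$ be the roots of $h$. By AM--GM, $|h(\mu)|^{-1/(2d)}\le\frac1d\sum_j|\mu-w_j|^{-1/2}$, so $|h(\mu)|^{-1/(2d)}$ has mean at most $\sqrt{8/\ell}$. Apply Markov's inequality at level $\eta^{-1/2}$.
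\end{proof}

\section{Computing by truncation}

\begin{mdframed}
\begin{algorithm}[Truncation \cite{JJL21}]\label{alg:main}
\leavevmode
\begin{enumerate}
\item \textbf{Input:} an $n\times n$ matrix $X$, a mean $\mu\ne0$ and an integer $d\ge1$.
\item \textbf{Main:} set $A=X-\mu J$ and list all matchings of size at most $d$.
\item \textbf{Output:} $\Out=\sum_{|M|\le d}(n-|M|)!\,\mu^{n-|M|}A_M$.
\end{enumerate}
\end{algorithm}
\end{mdframed}

Given $\delta\in(0,1]$, we say that the algorithm \emph{fails} if $|\Out-\Per(X)|>\delta\,|\Per(X)|$.

\begin{claim}[Correctness of Algorithm \ref{alg:main}]\label{cl:alg}
Let $A\sim\D$. Let $\mu$ be $\ell$-spread and independent of $A$, and suppose that $d|\mu|^2\ge2$ always. Then the algorithm fails on $X=A+\mu J$ with probability at most
\[
5(\ell^2d)^{-1/4}+4\delta^{-2}e^{-d}.
\]
\end{claim}

\begin{proof}
Put
\[
h=\sum_{k\le d}a_k\mu^{d-k},\qquad r=\sum_{k>d}a_k\mu^{d-k},\qquad\eta=3/\sqrt d.
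\]
By \eqref{eq:expand}, $\Out=n!\,\mu^{n-d}h$ and $\Per(X)=n!\,\mu^{n-d}(h+r)$. So the algorithm succeeds exactly when $|r|\le\delta|h+r|$.

For fixed $A$, $h$ is a monic polynomial of degree $d$ in $\mu$. By Lemma \ref{lem:monic},
\[
\Pr\big(|h|<\eta^d\big)\le\sqrt{8\eta/\ell}\le5(\ell^2d)^{-1/4}.
\]
For fixed $\mu$, Lemma \ref{lem:moment} gives
\begin{equation}\label{eq:tail}
\E_A|r|^2\le\sum_{j\ge1}\frac{|\mu|^{-2j}}{(d+j)!}
\le\frac1{d!}\sum_{j\ge1}\big(d|\mu|^2\big)^{-j}\le\frac1{d!}\le\Big(\frac ed\Big)^d.
\end{equation}
By Markov's inequality and $e^2<9$,
\[
\Pr\big(|r|>\delta\eta^d/2\big)\le4\delta^{-2}(e/9)^d\le4\delta^{-2}e^{-d}.
\]
Outside these two events, $|h+r|\ge\eta^d/2$ and hence $|r|\le\delta|h+r|$.
\end{proof}

\section{Approximating permanents at vanishing mean}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\delta\in(0,1]$ and $\eps>0$, and set
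\[
I=[\eps,\eps+2\eps^2],\qquad
d=\big\lceil2(1+\eps^{-4})\ln(n/\delta)\big\rceil,\qquad
\gamma=3(\ln n)^{-1/4}+4n^{-2}=o(1).
\]
Let $F_\D(\mu)$ be the probability, over $A\sim\D$, that Algorithm \ref{alg:main} fails on $A+\mu J$.
\begin{enumerate}
\item For every ensemble $\D$, the average of $F_\D$ over $I$ is at most $\gamma$. In particular $F_\D(\mu)\le\gamma$ for some $\mu\in I$, and $F_\D(\mu)\le\sqrt\gamma$ for all but a $\sqrt\gamma$ fraction of $\mu\in I$.
\item For any ensembles $\D_1,\D_2,\dots$ there is one $\mu\in I$ with $F_{\D_i}(\mu)\le2^i\gamma$ for all $i$.
\item For the standard complex Gaussian ensemble, $F_\D(\mu)\le\gamma$ whenever $|\mu|\ge\eps$.
\end{enumerate}
The algorithm is deterministic and takes time $n^{O(d)}$. This is quasi-polynomial for $\delta=1/\poly(n)$ and $\eps\ge1/\poly\log(n)$, and so in particular for $\eps\ge[\ln\ln\ln(n)/\ln\ln(n)]^{1/7}$.
\end{theorem}

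\begin{proof}
The choice of $d$ gives
\[
d\eps^2\ge4\ln n\ge2,\qquad d\eps^4\ge2\ln n,\qquad e^{-d}\le(\delta/n)^2.
\]
Hence the bound of Claim \ref{cl:alg} applies, and is at most $\gamma$, whenever $|\mu|\ge\eps$ and $\ell^2d\ge8\ln n$.

For part 1, take $\mu$ uniform in $I$. Then $\ell=2\eps^2$ and $\ell^2d\ge8\ln n$. The last assertion of part 1 is Markov's inequality.

For part 2, the function $\sum_i2^{-i}F_{\D_i}$ has average at most $\gamma$ over $I$ by part 1, so it is at most $\gamma$ at some point.

For part 3, multiply both $A$ and $\mu$ by $e^{i\theta}$. This multiplies $\Out$ and $\Per(X)$ by the same phase and preserves the law of $A$, so $F_\D(\mu)$ depends only on $\rho=|\mu|$. We may therefore take $\mu$ uniform on the circle of radius $\rho$. Then $\ell=2\rho\ge2\eps$, and again $\ell^2d\ge8\ln n$.

\paragraph{Run-time:} There are at most $(n^2+1)^d$ matchings of size at most $d$, and each term of $\Out$ costs $O(n)$ operations.
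\end{proof}

\subsection{Gaussian and Bernoulli matrices}

\begin{corollary}
Fix $c>0$ and let $\eps=(\ln n)^{-c}$. In each of the following cases, a deterministic quasi-polynomial time algorithm approximates the permanent to inverse polynomial relative error with probability $1-o(1)$.
\begin{enumerate}
\item \textbf{Biased Gaussian:} the entries are independent complex Gaussians of variance $1$ and mean $\eps$.
\item \textbf{Biased Bernoulli:} the entries are independent and uniform in $\{1,-1+\nu\}$, for a suitable $\nu=\Theta(\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first case is part 3 of Theorem \ref{thm:main}. For the second, let $A$ have uniform $\pm1$ entries, take $\mu$ from part 1, and put $\nu=2\mu/(1+\mu)$. Then $(A+\mu J)/(1+\mu)$ has the stated law.
\end{proof}

\begin{remark}[Polynomially small means]\label{rem:subexp}
Let $\eps=n^{-c}$ with $0<c<1/2$, let $\delta=1/\poly(n)$, and take $d=\lceil2\eps^{-2}\ln(n/\delta)\rceil$. Claim \ref{cl:alg} gives failure probability $o(1)$ for most $\mu\in[\eps,2\eps]$, and for every $|\mu|\ge\eps$ in the complex Gaussian case. The running time is $\exp(O(n^{2c}\ln^2n))$.
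\end{remark}

\begin{remark}[Rational means]
The real $\mu$ with $|h(\mu)|<\eta^d$ form at most $d$ intervals. So if $\mu$ is instead uniform on the midpoints of $nd$ equal subintervals of $I$, the bound of Lemma \ref{lem:monic} grows by at most $1/n$. For rational $\eps$, the means in parts 1 and 2 can thus be taken on this rational grid, with $\gamma+1/n$ in place of $\gamma$.
\end{remark}

\appendix

\section{Every mean is good under a moment condition}\label{app:every}

Here we follow \cite{JJL21,RW99} in comparing the permanent with an expression in the line sums of $A$. Bounding that expression directly as a product avoids Newton's identities and Hermite polynomials.

\begin{proposition}
Fix $p>2$ and $K$. In the setting of Theorem \ref{thm:main}, let $\eps\ge(\ln n)^{-1/3}$. Then $F_\D(\mu)=o(1)$, uniformly over all $|\mu|\ge\eps$ and all ensembles with $\E|A_{ij}|^p\le K$.
\end{proposition}

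\begin{proof}
Let $z=1/\mu$, so that $|z|\le(\ln n)^{1/3}$. Put
\[
g=\frac{\Per(J+zA)}{n!}=z^d(h+r),\qquad R_i=\frac1n\sum_jA_{ij},\qquad P=\prod_i(1+zR_i).
\]
By \eqref{eq:tail}, for large $n$ we have $\E|z^dr|^2\le(e/(d\eps^2))^d\le e^{-2d}\le(\delta/n)^4$. So $|z^dr|\le\delta/n$ with probability $1-o(1)$, and it remains to show that $|g|\ge1/n$ with probability $1-o(1)$.

For a function $f:[n]\to[n]$ let $Y_f=\prod_i(1+zA_{i,f(i)})$. Then $g$ is the average of $Y_f$ over permutations, and $P$ is its average over all functions. Independence gives $\E\,Y_f\overline P=(1+|z|^2/n)^n$ for every $f$, so $\E\,g\overline P=\E|P|^2=(1+|z|^2/n)^n$. Lemma \ref{lem:moment} gives $\E|g|^2\le e^{|z|^2}$. Therefore
\[
\E|g-P|^2\le e^{|z|^2}-(1+|z|^2/n)^n\le\frac{|z|^4e^{|z|^2}}{2n}=n^{-1+o(1)},
\]
and $|g-P|\le n^{-1/4}$ with probability $1-o(1)$.

By the Marcinkiewicz--Zygmund inequality \cite{MZ37}, a sum of $n$ independent centered variables with $p$-th absolute moments at most $K$ has $p$-th absolute moment at most $C_pKn^{p/2}$. Hence
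\[
\Pr\big(\max_i|zR_i|>1/2\big)\le(2|z|)^pC_pKn^{1-p/2}=o(1).
\]
Moreover $\E|\sum_iR_i|^2=\E\sum_i|R_i|^2=1$, so with probability $1-o(1)$ both $|\sum_iR_i|$ and $\sum_i|R_i|^2$ are at most $(\ln n)^{1/4}$. Since $\ln|1+w|\ge\operatorname{Re}w-|w|^2$ for $|w|\le1/2$, on these events
\[
\ln|P|\ge-(|z|+|z|^2)(\ln n)^{1/4}\ge-2(\ln n)^{11/12}.
\]
Thus $|g|\ge n^{-o(1)}-n^{-1/4}\ge1/n$ for large $n$.
\end{proof}

\section{No single mean is good for all ensembles}\label{app:hard}

In this appendix an algorithm is a Turing machine with a quasi-polynomial clock, which may read the leading binary digits of the mean. Only its behavior on rational matrices matters. As in the worst-case hardness proof of \cite{AA13}, we use approximations to locate the root of the permanent as a function of one entry.

\begin{proposition}
Let $\mu=\mu_n\in(0,1]$ be any sequence. Suppose that for every ensemble some algorithm approximates $\Per(A+\mu J)$ to relative error $1/2$ with probability $1-o(1)$. Then the permanent of $0/1$ matrices has circuits of quasi-polynomial size.
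\end{proposition}

\begin{proof}
\emph{One algorithm suffices.} There are countably many algorithms. Suppose that each one fails with probability at least $1/64$, on some admissible law, at infinitely many even sizes. Assigning disjoint infinite sets of such sizes to the algorithms, we could splice these laws into one ensemble that defeats them all. So some algorithm $\mathcal A$ fails with probability less than $1/64$ on every admissible law, at every large even size $n=2m$.

\emph{The queries.} Let $B$ be an $m\times m$ matrix with $0/1$ entries, placed in the top left corner of an $n\times n$ zero matrix. Let $t=2^{-n^2}$, and let $c\in(0,1]$ be a rational of $O(\log n)$ bits with $|c-\mu|\le n^{-3}$. For rational $u\in[0,1]$ and $m<i,j\le n$ put
\[
X^{ij}=c\,\big(J+tB+(u-n)E_{ij}\big),
\]
where $E_{ij}$ is the matrix unit. For $0\le k\le m$ let $w_k=(n-1-k)!\sum_{|M|=k}B_M$. The permanent is affine in entry $(i,j)$, so \eqref{eq:expand} at sizes $n$ and $n-1$ gives
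\[
\Per(X^{ij})=c^n\sum_k(u-k)w_kt^k.
\]
This does not depend on $(i,j)$. It has the sign of $u-u^*$, where $u^*=\sum_kkw_kt^k\big/\sum_kw_kt^k$.

\emph{An ensemble that charges the queries.} Start from $c(J+tB)$. Independently at each of the $m^2$ positions with $i,j>m$, add $c(n-u)$ with probability $q=1/(4n^2)$, or subtract it with probability $q$. Every entry now has variance at most $1/2$ and mean $\mu-b$ for some $|b|\le2n^{-3}$. Next, independently at every position, add $bn^3+s$ or $bn^3-s$, each with probability $n^{-3}/2$. This makes the mean exactly $\mu$. It adds $b^2(n^3-1)+s^2n^{-3}$ to the variance, so $s$ can be chosen to make the variance exactly $1$.

Under this law each $X^{ij}$ has probability at least $q(1-2qm^2)(1-1/n)\ge q/2$. Since $(m^2/2)(q/2)=1/64$, the algorithm $\mathcal A$ is correct on more than half of the $X^{ij}$. A majority vote therefore gives the sign of $u-u^*$.

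\emph{Recovering $\Per(B)$.} We have $\sum_kw_k\le2^nn!$, so $tm\sum_kw_k<1/4$ for large $n$. In particular $0\le u^*<1/4$. The rational $u^*$ has $\poly(n)$ bits, so binary search and continued fractions find it exactly. Now use the identity
\[
\sum_k(k-u^*)w_kt^k=0,
\]
starting from $w_0=(n-1)!$. Given $w_0,\dots,w_{l-1}$, dividing the identity by $t^l$ determines $(l-u^*)w_l$ to within $1/4$. This determines the integer $w_l$ to within $1/3$, hence exactly. We finally obtain $w_m=(m-1)!\Per(B)$. Hard-wiring $c$ and the leading digits of $\mu$ gives the circuits.
\end{proof}

\end{document}
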